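\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\begin{center}
{\large\bf Exact weight of the level-density condensate in every Landau level
of a two-dimensional electron gas with point scatterers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}

Point scatterers of density $n_s$ leave at least $n_B-n_s$ states per unit
area unshifted in each Landau level, where $n_B$ is the density of flux
quanta. We prove that this count is exact in every level and for every
stationary ergodic arrangement of the scatterers. The proof rests on an
inequality between Slater determinants in the $n$th and the lowest level. For
$n_s\le n_B$ the result holds for arbitrary strengths, with or without
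Landau-level mixing. For $n_s>n_B$ the condensate is absent for generic
strengths, although in the single-level model tuned strengths of both signs
can restore it. In that model, for identical Poisson scatterers with
$f=n_s/n_B<1$, we also show that the diffuse states within $\epsilon$ of any
Landau energy have density at least $\epsilon^{1-f+o(1)}$.

\bigskip

Independent spin-polarized electrons in a plane, subject to a perpendicular
field $B$ and to impurities, form the basic model of the integral quantum Hall
effect. If the impurities are much smaller than the magnetic length $\ell$,
they may be treated as a set $X$ of points. The one-electron Hamiltonian is
then, formally,
\begin{equation}
H=H_0+\sum_{x\in X}V_x\,\delta({\bf r}-x),\qquad
H_0=\frac1{2m_e}\Big(-i\hbar\nabla-\frac ec{\bf A}\Big)^2 .
\end{equation}
The density of states (DOS) of $H_0$ consists of delta peaks at
$E_n=(n+\frac12)\hbar\omega_c$. Each has weight $n_B=B/\Phi_0$, where
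$\Phi_0=hc/e$. Kumar and Deo [1], building on Br\'ezin, Gross and Itzykson [2]
(see also [3]), used the fact that a Landau state with a node at every
scatterer does not feel the potential. Each node is one linear condition, so a
condensate of at least $n_B-n_s$ states per unit area remains at $E_n$.

This count is only a lower bound. Equality, and the disappearance of the
condensate for $B\le B_c=n_s\Phi_0$, are asserted in [1], but they require two
further facts. The nodal conditions must be independent, and there must be no
other eigenstates at $E_n$. The first fact cannot be obtained by counting
zeros as in the lowest level, because states of higher levels can vanish on
whole curves. The second, as we shall see, is sometimes false. We address both
questions below, after making the model precise.

We use the symmetric gauge and a complex coordinate $z$ in units of
$\sqrt2\,\ell$, so that $n_B=1/\pi$. Energies are measured from $E_0$ in units
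of $\hbar\omega_c$. Then $H_0=a^\dagger a$ with $a=\partial_{\bar z}+z/2$. The
guiding-centre operator $b=\partial_z+\bar z/2$ commutes with $a$ and
$a^\dagger$, and $[b,b^\dagger]=1$. Each level $\cL_n$ is thus a copy of the
oscillator space of $b$, with number states $e_0,e_1,\dots$, and the magnetic
translations are $D(z)=\exp(\bar zb^\dagger-zb)$. In $\cL_n$ only $e_n$ is
nonzero at the origin. With a suitable choice of phase we therefore have, for
$\psi\in\cL_n$,
\begin{equation}\label{coh}
\psi(z)=\pi^{-1/2}\langle v^n_z,\psi\rangle,\qquad v^n_z=D(z)e_n,\qquad
\int|v^n_z\rangle\langle v^n_z|\,\frac{d^2z}{\pi}=1 .
\end{equation}
The index $n$ is dropped when it is fixed. The modulus of
$\langle v_z,v_y\rangle$ is bounded by a polynomial in $|z-y|$ times
$e^{-|z-y|^2/2}$.

There are two standard readings of Eq.~(1), and we treat both. In each we
specify the space $\cE_n$ of eigenstates at $E_n$.

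\smallskip\noindent
(P) {\em Projected model.} Mixing of levels is neglected, and the $V_x$ are
real, nonzero and uniformly bounded. A state $\psi\in\cL_n$ belongs to $\cE_n$
if $\sum_xV_x\psi(x)\langle v_z,v_x\rangle=0$ for all $z$. We put
$r_x=\psi(x)$, $q_x=-V_xr_x$ and $\alpha_x=-1/V_x$.

\smallskip\noindent
(F) {\em Full model.} All levels are kept and the delta functions are
renormalized [4,5]. The strengths are arbitrary real numbers $\alpha_x$. A
state $\psi\in L^2(\mathbb R^2)$ belongs to $\cE_n$ if
\begin{equation}\label{full}
(H_0-n)\psi=\sum_xq_x\delta_x,\qquad
\psi(z)=-\frac{q_x}{\pi}\ln|z-x|^2+r_x+o(1)\quad(z\to x),
\end{equation}
with $r_x=\alpha_xq_x$ at every scatterer.

\smallskip
For scatterers with a minimum separation these are the eigenvalue equations of
the usual self-adjoint operators. In general we need only the equations. We
call $q_x$ the charges of $\psi$. In both models the eigenstates without
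charges form the nodal space
\[
\cZ_n=\{\psi\in\cL_n:\ \psi(x)=0\ \text{for all }x\in X\}.
\]

The scatterers are distinct points of finite mean density $n_s$. We assume
that the joint law of positions and strengths is invariant and ergodic under
translations. This covers Poisson, hard-core and clustered ensembles, as well
as randomly shifted lattices and quasicrystals at any flux. A closed subspace
$\cM$ of $L^2(\mathbb R^2)$ or $\ell^2(X)$, depending measurably on the
sample, is called covariant if translating the sample acts on $\cM$ by the
magnetic translation. Its weight is
\begin{equation}
w(\cM)=|Q|^{-1}\,\EE\Tr(\chi_QP_{\cM}\chi_Q),
\end{equation}
where $P_{\cM}$ is the projector and $\chi_Q$ is the indicator of a bounded
region $Q$. By stationarity the choice of $Q$ does not matter. The weight of
an eigenspace is the weight of its delta peak in the DOS.

We shall prove the following statements for every $n\ge0$.

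\medskip\noindent
{\bf (I)} {\em For every such ensemble, $w(\cZ_n)=\max(n_B-n_s,0)$. In
particular, $\cZ_n=\{0\}$ almost surely if $n_s\ge n_B$.}

\medskip\noindent
{\bf (II)} {\em If $n_s\le n_B$, then $\cE_n=\cZ_n$ almost surely, in both
models and for arbitrary strengths. If $n_s>n_B$, then $\cE_n=\{0\}$ almost
surely in each of these cases:

(a) in either model, the strengths are independent of each other and of the
positions, with a common law that has no atoms;

(b) in} (P){\em, all $V_x$ have the same sign;

(c) in} (F){\em, the strengths are $\alpha_x+\xi$, where $\alpha_x$ is any
given ensemble and the constant $\xi$ lies outside a countable set.}

\medskip\noindent
{\bf (III)} {\em In} (P){\em, take Poisson scatterers of equal positive
strength with $f=n_s/n_B\in(0,1)$. Let $I_n(\epsilon)$ be the weight of the
states with $0<E-E_n\le\epsilon$. Then
$I_n(\epsilon)\ge\epsilon^{1-f+o(1)}$ as $\epsilon\to0$.}

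\medskip
We begin with the inequality on which all three rest. For a set
$Y=\{y_1,\dots,y_N\}$ let
$G_n(Y)=\det[\langle v^n_{y_i},v^n_{y_j}\rangle]$ be the Gram determinant.
Then, for all positions,
\begin{equation}\label{det}
\boxed{\;G_n(Y)\ \ge\ \frac{(nN)!}{N^{nN}(n!)^N}\,G_0(Y)\ \ge\
\gamma_n^N\,G_0(Y),\qquad \gamma_n=\frac{n^ne^{-n}}{n!}\;}
\end{equation}
with $\gamma_0=1$. Passing to a higher level thus costs at most a fixed factor
per scatterer.

To prove this, form the Slater determinants
$\Psi_n=v^n_{y_1}\wedge\dots\wedge v^n_{y_N}$, normalized so that
$\|\Psi_n\|^2=G_n(Y)$. Introduce the centre-of-mass lowering operator
\[
C=N^{-1/2}\sum_{j=1}^N(b_j-\bar y_j),\qquad [C,C^\dagger]=1 .
\]
It depends on the positions only through their sum, so it commutes with
antisymmetrization. Since $(b-\bar y)v^k_y=\sqrt k\,v^{k-1}_y$, we have
$C\Psi_0=0$. Put $K=nN$ and expand $C^K$ on the product state
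$\bigotimes_jv^n_{y_j}$. No factor can be lowered more than $n$ times, so the
only surviving term lowers each factor exactly $n$ times. Hence
\[
C^K\Psi_n=\frac{K!}{N^{K/2}(n!)^{N/2}}\,\Psi_0 .
\]
On the other hand, $C\Psi_0=0$ gives
$\|(C^\dagger)^K\Psi_0\|=\sqrt{K!}\,\|\Psi_0\|$. Therefore
\[
\frac{K!}{N^{K/2}(n!)^{N/2}}\,\|\Psi_0\|^2
=\langle(C^\dagger)^K\Psi_0,\Psi_n\rangle
\le\sqrt{K!}\,\|\Psi_0\|\,\|\Psi_n\| .
\]
This is the first inequality in (\ref{det}). The second follows from
$K!\ge(K/e)^K$.

For the lowest level we use the interpolation theorem of Seip and Wallst\'en
[6]. Suppose that a set $X'$ has a positive minimum separation and that
\begin{equation}\label{beur}
\limsup_{R\to\infty}\ \sup_z\ R^{-2}\,\#\big(X'\cap(z+[0,R]^2)\big)<1/\pi .
\end{equation}
The theorem provides $\kappa>0$ such that
$\|\sum c_yv^0_y\|^2\ge\kappa\sum|c_y|^2$ for all finite sums over $X'$. Thus
$G_0(Y)\ge\kappa^N$ for every $N$-point subset $Y$ of $X'$.

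Let $\nu(\epsilon)$ be the number of eigenvalues below $\epsilon<1$ of the
level-$n$ Gram matrix of $Y$. The eigenvalues are nonnegative and sum to $N$,
so those not below $\epsilon$ have product at most $e^N$. By (\ref{det}),
$(\gamma_n\kappa)^N\le\epsilon^{\nu(\epsilon)}e^N$, that is,
\begin{equation}\label{count}
\nu(\epsilon)\le N\,\frac{\ln(e/\gamma_n\kappa)}{\ln(1/\epsilon)} .
\end{equation}
Near-dependences among the nodal conditions may occur, but they involve a
vanishing fraction of the states, uniformly in the size of the sample.

To pass to the infinite system we need the standard rules for counting with
weights [7]. Weights add over orthogonal sums, and $w(\cM)=0$ forces
$\cM=\{0\}$ almost surely. Hence nested covariant subspaces of equal finite
weight coincide. Also $w(\cL_n)=n_B$ and $w(\ell^2(X))=n_s$. Finally, if $S$
is a closed, densely defined, covariant operator on $\cM$, then
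\begin{equation}\label{rank}
w(\cM)=w(\ker S)+w(\overline{\operatorname{ran}}\,S).
\end{equation}
Indeed, let $S=W|S|$ be the polar decomposition, and let $\chi_j$ be the
indicator of the unit square at $j\in\mathbb Z^2$. Stationarity gives
$\EE\|\chi_jW\chi_0\|_{\rm HS}^2=\EE\|\chi_0W\chi_{-j}\|_{\rm HS}^2$. Summing
over $j$ shows that the projectors $W^\dagger W$ and $WW^\dagger$ have equal
weight, which is (\ref{rank}).

We now prove (I). Let $T:\cL_n\to\ell^2(X)$ be the evaluation map
$(T\psi)_x=\psi(x)$ on its maximal domain. It is closed. It is densely
defined, because its domain almost surely contains every $v_z$. Its kernel is
$\cZ_n$, so (\ref{rank}) gives $w(\cZ_n)\ge\max(n_B-n_s,0)$. This is the count
of [1].

For the converse, let $\Pi$ project onto $\cL_n\ominus\cZ_n$, which is the
closed span of the $v_x$ with $x\in X$. We must show that this space has
weight at least $\min(n_s,n_B)$. Let $d_x$ be the distance from $x$ to its
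nearest neighbour in $X$, or $1$ if that is smaller. Put
$X_\delta=\{x:d_x\ge\delta\}$. Its density $n_\delta$ increases to $n_s$ as
$\delta\to0$. Divide the plane into square cells of side $L$, and let $J$ be
the largest integer strictly below $n_BL^2$. In each cell keep $J$ points of
$X_\delta$, or all of them if there are fewer. The resulting set $X'$ is
separated and satisfies (\ref{beur}).

Let $Q=[0,R)^2$ be a union of cells, and put
\[
Y=X'\cap Q,\qquad M_Y=\sum_{y\in Y}|v_y\rangle\langle v_y|,\qquad
\Theta=\int_Q|v_z\rangle\langle v_z|\,\frac{d^2z}\pi .
\]
Then $0\le\Theta\le1$ and $\Tr(\chi_Q\Pi\chi_Q)=\Tr(\Pi\Theta)$. The nonzero
eigenvalues of $M_Y$ are those of the Gram matrix of $Y$. Its spectral
projector $\Pi_\epsilon$ for $[\epsilon,\infty)$ obeys $\Pi_\epsilon\le\Pi$
and $\Pi_\epsilon\le M_Y/\epsilon$. Consequently
\begin{equation}
\Tr(\Pi\Theta)\ge\Tr\Pi_\epsilon-\Tr\Pi_\epsilon(1-\Theta)
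\ge\#Y-\nu(\epsilon)-\frac1\epsilon\sum_{y\in Y}\langle v_y,(1-\Theta)v_y\rangle .
\end{equation}
The last sum is $O(R)$, because $Y$ is separated and its terms decay rapidly
with the distance from $y$ to the boundary of $Q$. Divide by $R^2$, let
$R\to\infty$, and then let $\epsilon\to0$ using (\ref{count}). For each sample
we obtain
\[
\liminf_{R\to\infty}R^{-2}\Tr(\Pi\Theta)\ \ge\
\liminf_{R\to\infty}R^{-2}\,\#(X'\cap Q).
\]
The right side is a limit of averages over cells. The ergodic theorem and
Fatou's lemma therefore give
\[
w(\cL_n\ominus\cZ_n)\ge L^{-2}\,\EE\min\big\{\#(X_\delta\cap[0,L)^2),\,J\big\}.
\]
As $L\to\infty$ the right side tends to $\min(n_\delta,n_B)$, by ergodicity.
Letting $\delta\to0$ proves (I).

One consequence will be used twice. If $n_s\le n_B$, then (I) and (\ref{rank})
show that the closure of the range of $T$ has weight $n_s$. It is therefore
all of $\ell^2(X)$, and
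\begin{equation}\label{indep}
\ker T^\dagger=\{0\}\quad\text{almost surely, if }n_s\le n_B .
\end{equation}

We turn to (II), where the task is to show that the charges vanish. Let $B_x$
be the disc of radius $d_x/2$ about $x$. These discs are disjoint. There is a
decreasing function $\beta$ such that, in both models,
\begin{equation}\label{ell}
|q_x|+|r_x|\le\beta(d_x)\,\|\psi\|_{L^2(B_x)}\qquad(\psi\in\cE_n).
\end{equation}
In (P) this is the interior elliptic estimate for $(H_0-n)\psi=0$. In (F) one
bounds $q_x$ by testing (\ref{full}) against a bump function in $B_x$. One
then bounds $r_x$ by subtracting $q_x$ times the Green function of $H_0+1$ and
using the interior estimate. Magnetic translation makes the constants
independent of the location of $x$.

It follows that $\cE_n$ is closed and that $\psi\mapsto(q_x/\beta(d_x))_x$ is
a bounded covariant map. Its kernel is $\cZ_n$, so $w(\cE_n)$ is finite. Let
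$\cE_n^\delta$ consist of the eigenstates whose charges vanish outside
$X_\delta$. Applying (\ref{rank}) to the components with $x\notin X_\delta$,
we get
\begin{equation}\label{trunc}
w(\cE^\delta_n)\ge w(\cE_n)-(n_s-n_\delta).
\end{equation}
To prove $\cE_n=\cZ_n$ it thus suffices to prove $\cE_n^\delta=\cZ_n$ for
every $\delta$.

For $\psi\in\cE^\delta_n$, the sequences $q$ and $r$ lie in $\ell^2(X_\delta)$
by (\ref{ell}), and
\begin{equation}\label{null}
\sum_{x\in X_\delta}q_xv_x=0 .
\end{equation}
In (P) this is the eigenvalue equation. In (F) it follows by pairing
(\ref{full}) with the rapidly decreasing functions $v_z\in\cL_n$, which
$H_0-n$ annihilates. If $n_s\le n_B$, we may apply (\ref{indep}) to the
ergodic ensemble $X_\delta$ and conclude that $q=0$. This proves the first
part of (II).

Now let $n_s>n_B$, so that $\cZ_n=\{0\}$. In case (b), the scalar product of
(\ref{null}) with $\psi$ gives $\sum V_x|\psi(x)|^2=0$, whence $q=0$.

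For the other cases, let $\psi$ and $\psi'$ be eigenstates with charges on
$X_\delta$, for the same positions but for strengths $\alpha$ and $\alpha'$.
Then
\begin{equation}\label{green}
\sum_{x\in X_\delta}(\alpha_x-\alpha'_x)\,\bar q'_xq_x
=\sum_{x\in X_\delta}(\bar q'_xr_x-\bar r'_xq_x)=0 .
\end{equation}
In (P) each half of the second sum vanishes by (\ref{null}). In (F) this is
Green's formula. Apply it with a smooth cut-off that equals $1$ for
$|z|\le R$, vanishes for $|z|\ge R+2$, is constant within $\delta/4$ of each
point of $X_\delta$, and has derivatives bounded uniformly in $R$. Small
circles about the points produce the terms of the sum, weighted by the
cut-off. The terms containing derivatives of the cut-off are supported away
from the singularities. Interior estimates bound them by the $L^2$ norms of
$\psi$ and $\psi'$ over $|z|\ge R-1$, so they vanish as $R\to\infty$.

In case (a), fix the positions and all strengths except one, $\alpha_x$. By
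(\ref{green}), at most one value of $\alpha_x$ admits a state in
$\cE_n^\delta$ with $q_x\ne0$. That value has probability zero. There are
countably many $x$, so almost surely all charges vanish.

In case (c), Eq.~(\ref{green}) says that the spaces of charges belonging to
different $\xi$ are orthogonal in $\ell^2(X_\delta)$. By (\ref{rank}) their
closures have weights $w(\cE^\delta_n(\xi))$. Over any finite set of values of
$\xi$, these weights add up to at most $n_s$. Letting $\delta\to0$ in
(\ref{trunc}) gives $\sum_\xi w(\cE_n(\xi))\le n_s$. Hence only countably many
terms are nonzero, and (II) is proved.

Under the hypotheses of (II), the DOS is accordingly
\begin{equation}\label{dos}
\rho(E)=\max(n_B-n_s,0)\sum_n\delta(E-E_n)+\rho_{\rm diffuse}(E),
\end{equation}
where $\rho_{\rm diffuse}$ has no delta peak at any Landau energy.

In model (P), some hypothesis on the strengths is necessary for $n_s>n_B$.
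Take an integer $m\ge2$ and the square lattice
$\Lambda=\sqrt{\pi/m}\,(\mathbb Z+i\mathbb Z)$, for which $n_s=mn_B$. Give the
scatterers on the sublattice $m\Lambda$ the strength $(1-m)V$, and all others
the strength $V$. The projected potential is
$(V/\pi)(M_\Lambda-mM_{m\Lambda})$, where
$M_\Lambda=\sum_{x\in\Lambda}|v_x\rangle\langle v_x|$. We have
$|v_0\rangle\langle v_0|=\int\langle v_\mu,v_0\rangle D(\mu)\,d^2\mu/\pi$, and
conjugation by $D(x)$ multiplies $D(\mu)$ by
$e^{2i\,{\rm Im}(\bar x\mu)}$. Poisson summation over $\Lambda$ then gives
Janssen's formula [8],
\[
M_\Lambda=m\sum_{\mu\in m\Lambda}\langle v_\mu,v_0\rangle D(\mu),
\qquad\text{so that}\qquad M_\Lambda v_0=mM_{m\Lambda}v_0 .
\]
Both $M_\Lambda$ and $M_{m\Lambda}$ commute with $D(\mu)$ for
$\mu\in m\Lambda$. Every such $v_\mu$ is therefore an eigenstate at $E_n$.
After a uniform random shift of the pattern, (I) shows that these states span
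a space of weight $n_B/m$. For example, at $B=B_c/2$, reversing the sign of
one scatterer in four leaves at least half of every level exactly degenerate.

We next prove (III), which concerns the diffuse part of (\ref{dos}). The
projected potential is a constant multiple of $T^\dagger T$. Constants do not
affect (III), so we take it to be $\pi T^\dagger T$. By the polar
decomposition and (\ref{indep}), $I_n(\epsilon)$ is the weight of the spectral
subspace of $\Gamma=\pi TT^\dagger$ for $[0,\epsilon]$.

Let $Y$ be the set of scatterers in the disc $|z|^2\le N$, and let $\lambda$
be the least eigenvalue of their Gram matrix. If $\lambda\le\epsilon/2$, the
corresponding unit eigenvector $q$ has $\|\Gamma^{1/2}q\|^2\le\epsilon/2$. At
least half of its spectral measure then lies in $[0,\epsilon]$. Thus
\begin{equation}\label{lif}
I_n(\epsilon)\ge\frac{{\rm Prob}(\lambda\le\epsilon/2)}{2\pi N}.
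\end{equation}

Consider an auxiliary law under which $Y$ consists of $N$ independent points
$y=\sqrt{Ns}\,e^{i\theta}$. Here $\theta$ is uniform and $s$ has density
$fs^{f-1}$ on $(0,1)$. Label the points by increasing radius and put
$t_j=|y_j|^2=Ns_j$. Fix a small $\eta>0$, and let $k=\lfloor\eta N\rfloor$ and
$Y'=\{y_j:j>k\}$. With probability tending to one as $N\to\infty$,
\begin{gather}
\frac1N\sum_j\ln s_j=-\frac1f+o(1),\qquad
\frac1N\sum_{j>k}\ln s_j=-\frac{1-\eta\ln(e/\eta)}f+o(1),\label{lln}\\
t_j\le j+o(N)\ \text{ for all }j,\qquad t_{k+1}\ge1,\qquad
\sum_{k<i<j}\ln\Big|1-\frac{y_i}{y_j}\Big|^2=o(N^2).\label{typ}
\end{gather}
The statements about the radii hold because $s^f$ is uniform and $s\le s^f$.
In the last sum, given the radii, the terms have mean zero, have bounded
variance, and are pairwise independent. We work on this event.

Write $p_l(t)=t^le^{-t}/l!$, so that $|\langle e_l,v^0_y\rangle|^2=p_l(|y|^2)$.
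Keeping only the components $l<N-k$ bounds $G_0(Y')$ below by a squared
Vandermonde determinant. With (\ref{det}) and (\ref{typ}) this gives
\begin{equation}\label{low}
G_n(Y')\ge\gamma_n^{N-k}\,
\frac{\prod_{k<i<j}|y_i-y_j|^2\,\prod_{j>k}e^{-t_j}}{\prod_{l<N-k}l!}
=e^{o(N^2)}\prod_{j>k}p_{j-k-1}(t_j).
\end{equation}

For an upper bound on $G_n(Y)$, put $\tau_j=\max(t_j,1)$. Expanding
$v^n_y=(b^\dagger-y)^nv^0_y/\sqrt{n!}$ gives
$|\langle e_l,v^n_{y_j}\rangle|^2\le e\,(l+N)^{2n}p_l(\tau_j)$. By the
Cauchy--Binet formula, $G_n(Y)$ is a sum of squared minors with indices
$l_1<\dots<l_N$, and necessarily $l_j\ge j-1$. Bound each minor by $N!$ times
its largest term. The rearrangement inequality shows that the bound for this
term is largest when $l_j$ is paired with $\tau_j$. Hence
\begin{equation}\label{up}
G_n(Y)\le(N!)^2\prod_j\sum_{l\ge j-1}e\,(l+N)^{2n}p_l(\tau_j)
\le e^{o(N^2)}\prod_jp_{j-1}(\tau_j).
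\end{equation}
The last step uses (\ref{typ}) and the formula
$p_l(\tau)/p_{j-1}(\tau)=\prod_{i=j}^l\tau/i$. This product is at most
$\exp[\max(\tau-j+1,0)]$, and its factors are at most $1/2$ for $i>2N$.

The ratio $G_n(Y)/G_n(Y')$ is a product of $k$ squared distances, each from
one vector $v_y$ to the span of some of the others. Every such factor is at
least $\lambda$. Dividing (\ref{up}) by (\ref{low}), and using $\tau_j\le N$
for $j\le k$, we find
\[
\lambda^k\le e^{o(N^2)}\prod_{l=N-k}^{N-1}\frac{N^l}{l!}\,\prod_{j>k}s_j^k
\le e^{kN+o(N^2)}\prod_{j>k}s_j^k .
\]
By (\ref{lln}), therefore,
\begin{equation}\label{lam}
\ln\lambda\le-\frac Nf\,\big[\,1-f-\eta\ln(e/\eta)+o(1)\big].
\end{equation}

On $N$-point configurations, the density of the Poisson law with respect to
the auxiliary law is
\[
e^{-fN}\frac{(fN)^N}{N!}\prod_j\frac{s_j^{1-f}}f
=\exp\Big[-\frac Nf(1-f)^2+o(N)\Big],
\]
again by (\ref{lln}). So (\ref{lam}) holds with Poisson probability at least
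$\exp[-N(1-f)^2/f+o(N)]$. Given $\epsilon$, choose the least large $N$ for
which (\ref{lam}) ensures $\lambda\le\epsilon/2$. Then (\ref{lif}) gives
\[
\limsup_{\epsilon\to0}\frac{\ln I_n(\epsilon)}{\ln\epsilon}
\le\frac{(1-f)^2}{1-f-\eta\ln(e/\eta)} .
\]
Letting $\eta\to0$ proves (III).

We now compare these results with earlier work. For Poisson scatterers in the
projected lowest level, the supersymmetric solution [2] gives both the weight
in (\ref{dos}) and a diffuse DOS diverging as $\epsilon^{-f}$ for $f<1$. The
exponent in (III) is thus the right one for $n=0$. Furtlehner [9] explained
this power law by a Lifshitz-type argument, and our use of an atypical cloud
of impurities is in that spirit. Statement (III) shows that the divergence is
at least as strong in every higher level. It excludes any bounded diffuse DOS
for this model, and in particular a semicircle of the kind suggested in [1].

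In the lowest level, the existence of nodal states has been studied with
entire functions [10,11]. Chistyakov, Lyubarskii and Pastur [12] settled it
for Poisson points and perturbed lattices away from $n_s=n_B$. Borichev and
Sodin [13] treated a Gaussian-perturbed lattice at $n_s=n_B$. These methods
rely on analyticity.

For higher levels, Dorlas, Macris and Pul\'e [5] proved infinite degeneracy in
model (F) for a square lattice, in a field sufficiently strong for the level
in question. Their construction places a zero of order $n+1$ at each
scatterer, and they do not determine the weight. Periodic arrays at rational
flux are reviewed in [14]. In signal analysis, $\cZ_n=\{0\}$ expresses the
completeness of a Gabor system with a Hermite window. This was proved for
lattices with $n_s>(n+1)n_B$ in [15], and for rectangular lattices with
rational $n_s/n_B\ge1$ in [16]. For rectangular lattices with irrational
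$n_s/n_B>1$, the stronger frame property was proved in [17,18]. All these
arguments use periodicity, whereas (I) and (II) hold for every ergodic
arrangement, with one threshold for all levels.

The closest antecedent of (\ref{det}) is the observation of Gr\"ochenig, Haimi
and Romero [16] that, on a rational lattice, the leading coefficient of a
Hermite-window determinant is the Gaussian one. Inequality (\ref{det}) is a
quantitative counterpart for arbitrary positions, which we have not found in
the literature. The passage from a determinant bound to (\ref{count}) is
L\"uck's device [19], and the trace comparison in the proof of (I) follows
Ramanathan and Steger [20].

Two questions are left open. We have no upper bound matching (III) for
$n\ge1$. We also do not know whether tuned strengths can restore a condensate
for $n_s>n_B$ in the full model, as they do in the projected one.

We end with a remark on the Hall effect. For $B>B_c$ the condensate weight
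satisfies $\Phi_0\,\partial w/\partial B=1$ exactly, in every level and for
every ergodic arrangement. This is the slope that St\v reda's formula [21]
associates with one quantum of Hall conductance. It agrees with the unit Chern
number reported in [5] for a lattice of scatterers in a strong field. It is
not by itself a statement about transport, since (III) shows that for Poisson
scatterers no gap separates the condensate from the diffuse band.

\bigskip
\noindent{\bf References}
\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\setlength{\itemsep}{0pt}
\item N. Kumar and N. Deo, arXiv:cond-mat/9608005.
\item E. Br\'ezin, D. J. Gross and C. Itzykson, Nucl. Phys. B {\bf 235}, 24
(1984).
\item E. M. Baskin, L. I. Magarill and M. V. Entin, Sov. Phys. JETP {\bf 48},
365 (1978).
\item S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden,
{\em Solvable Models in Quantum Mechanics} (Springer, 1988).
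\item T. C. Dorlas, N. Macris and J. V. Pul\'e, Commun. Math. Phys. {\bf 204},
367 (1999); arXiv:math-ph/9904035.
\item K. Seip and R. Wallst\'en, J. Reine Angew. Math. {\bf 429}, 107 (1992).
\item D. Lenz, N. Peyerimhoff and I. Veseli\'c, Math. Phys. Anal. Geom.
{\bf 10}, 1 (2007).
\item A. J. E. M. Janssen, J. Fourier Anal. Appl. {\bf 1}, 403 (1995).
\item C. Furtlehner, Eur. Phys. J. B {\bf 18}, 297 (2000);
arXiv:cond-mat/9912088.
\item Y. Avishai, R. M. Redheffer and Y. B. Band, J. Phys. A {\bf 25}, 3883
(1992).
\item J. V. Pul\'e and M. Scrowston, J. Math. Phys. {\bf 38}, 6304 (1997).
\item G. Chistyakov, Yu. Lyubarskii and L. Pastur, J. Math. Phys. {\bf 42},
3754 (2001).
\item A. Borichev and M. Sodin, arXiv:2612.20299.
\item S. A. Gredeskul, M. Zusman, Y. Avishai and M. Ya. Azbel', Phys. Rep.
{\bf 288}, 223 (1997).
\item K. Gr\"ochenig and Yu. Lyubarskii, C. R. Math. Acad. Sci. Paris
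{\bf 344}, 157 (2007).
\item K. Gr\"ochenig, A. Haimi and J. L. Romero, J. Approx. Theory {\bf 207},
283 (2016); arXiv:1507.02124.
\item M. Faulhuber and P. Petersen, arXiv:2609.02610.
\item J. Lemvig, arXiv:2611.05337.
\item W. L\"uck, Geom. Funct. Anal. {\bf 4}, 455 (1994).
\item J. Ramanathan and T. Steger, Appl. Comput. Harmon. Anal. {\bf 2}, 148
(1995).
\item P. St\v reda, J. Phys. C {\bf 15}, L717 (1982).
\end{enumerate}

\end{document}
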